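\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\Upsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\dto}{\overset{\mathrm d}{\longrightarrow}}
\newcommand{\eqd}{\overset{\mathrm d}{=}}

\title{Short proofs of the limit laws for inversions in split trees\\ and conditional Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Holmgren, Janson, Johansson and Skerman found the limit laws for the number of inversions in randomly labeled split trees and conditional Galton--Watson trees. We give short proofs of both theorems, including the convergence of moment generating functions. For split trees the proof is self-contained. A short argument of Choquet--Deny type replaces the renewal-theoretic expansion of the mean path length, and a sum over generations replaces the contraction method. For Galton--Watson trees we condition on the tree, which removes the Brownian snake from the proof and the exponential moment from the hypotheses.

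\medskip\noindent\textbf{MSC classes:} 60C05
\end{abstract}

\section{Introduction}

\subsection{Inversions in a fixed tree}

Let $T$ be a finite tree with root $\rho$, and label its nodes by a uniformly random bijection $\lambda$ onto $\{1,\dots,|T|\}$. An \emph{inversion} is a pair $(u,v)$ in which $u$ is a proper ancestor of $v$ and $\lambda(u)>\lambda(v)$. We write $I(T)$ for the number of inversions. Mallows and Riordan \cite{MR} enumerated trees by this statistic, Panholzer and Seitz \cite{PS} found its first-order limit law in simply generated trees, and Cai, Holmgren, Janson, Johansson and Skerman \cite{CHJJS} determined its fluctuations in two large classes of random trees. Our purpose is to simplify the proofs of these last two results.

Let $h(v)$ be the depth of $v$, and let $z_v$ be the size of the subtree $T_v$ rooted at $v$. Put
\[
\U(T)=\sum_v h(v)=\sum_v(z_v-1),\qquad \U_k(T)=\sum_v z_v^k .
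\]
Thus $\U(T)$ is the total path length, and $\U_k(T)$ is the number of common ancestors summed over all $k$-tuples of nodes. With $B_k$ the Bernoulli numbers, we have for small $x$
\begin{equation}\label{eq:f}
f(x):=\ln\frac{\sinh(x/2)}{x/2}=\sum_{k\ge1}\frac{B_{2k}}{2k}\frac{x^{2k}}{(2k)!}=\frac{x^2}{24}+O(x^4).
\end{equation}

\begin{theorem}[\cite{CHJJS}]\label{thm:fixed}
For every fixed tree $T$ and every $t\in\R$,
\begin{equation}\label{eq:product}
\ln \E\, e^{t(I(T)-\U(T)/2)}=\sum_v\bigl(f(z_vt)-f(t)\bigr)\le \frac{t^2}{8}\sum_v(z_v-1)^2 .
\end{equation}
In particular $\E I(T)=\U(T)/2$, and for $k\ge1$ the cumulants of $I(T)$ are $\varkappa_{2k+1}=0$ and $\varkappa_{2k}=\frac{B_{2k}}{2k}(\U_{2k}(T)-|T|)$.
\end{theorem}

The identity in \eqref{eq:product} is a form of the $q$-hook length formula of Bj\"orner and Wachs \cite{BW}. We include a proof, so that nothing from \cite{CHJJS} is assumed.

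\subsection{Inversions in sequences of trees}

\subsubsection*{Split trees}

A split tree $T_n$, introduced by Devroye \cite{Dev}, stores $n$ balls in the nodes of a $b$-ary tree. Each internal node holds $s_0$ balls and divides the others among its children according to its own copy of a random probability vector $\cV=(V_1,\dots,V_b)$. Section~\ref{sec:split} has the full definition.

Here the balls receive the random labels. Let $\hat I(T_n)$ count the pairs of balls in which the first lies in a proper ancestor of the node of the second and has the larger label. Let $\hat\U(T_n)$ be the sum of the depths of the balls. Define
\[
\hat X_n=\frac{\hat I(T_n)-\E\hat I(T_n)}{n},\qquad
\hat Y_n=\frac{\hat I(T_n)-s_0\hat\U(T_n)/2}{n},\qquad
\hat W_n=\frac{\hat\U(T_n)-\E\hat\U(T_n)}{n},
\]
and
\[
\mu=-\E\sum_{i=1}^bV_i\ln V_i,\qquad D(\cV)=\frac1\mu\sum_{i=1}^bV_i\ln V_i .
\]
The Mallows distance $d_2$ between two laws is the least $L^2$ distance between random vectors with those laws.

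\begin{theorem}[\cite{CHJJS}]\label{thm:split}
Suppose that $s_0>0$ and $\PP\{\exists i:V_i=1\}<1$. Exactly one centered law on $\R^3$ with finite second moment satisfies
\begin{equation}\label{eq:fix}
\begin{bmatrix}\hat X\\ \hat Y\\ \hat W\end{bmatrix}
\eqd\sum_{i=1}^bV_i\begin{bmatrix}\hat X^{(i)}\\ \hat Y^{(i)}\\ \hat W^{(i)}\end{bmatrix}
+\begin{bmatrix}\sum_{j=1}^{s_0}U_j+\frac{s_0}2D(\cV)\\[2pt] \sum_{j=1}^{s_0}(U_j-\frac12)\\[2pt] 1+D(\cV)\end{bmatrix},
\end{equation}
where $\cV$, the uniform variables $U_j$ on $[0,1]$, and the copies $(\hat X^{(i)},\hat Y^{(i)},\hat W^{(i)})$ of $(\hat X,\hat Y,\hat W)$ are independent. The vector $(\hat X_n,\hat Y_n,\hat W_n)$ converges to this law in $d_2$, and its moment generating function converges to that of the limit in a neighborhood of the origin.
\end{theorem}

The proof in \cite{CHJJS} combines Neininger's multivariate contraction theorem \cite{Nei} and an extension of R\"osler's induction for exponential moments \cite{Ros91} with the expansion
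\begin{equation}\label{eq:BH}
\E\hat\U(T_n)=\mu^{-1}n\ln n+n\varpi(\ln n)+o(n),
\end{equation}
in which $\varpi$ is continuous and is constant or periodic. The difficulty lies in \eqref{eq:BH}. Broutin and Holmgren \cite{BH} prove it by renewal theory, with separate arguments for the lattice and non-lattice cases; Munsonius \cite{Mun} treats splitting distributions with a density. The recent work of Holmgren, Ischebeck and Janson \cite{HIJ} on small toll functions also passes through such an expansion and the contraction method.

We use none of these results. The limit law does not require the second term of \eqref{eq:BH} to be identified. It is enough that its coefficient is bounded and changes little in one split. Boundedness follows by induction, and the second property then follows from Jensen's inequality, with no distinction between lattice and non-lattice laws.

\subsubsection*{Conditional Galton--Watson trees}

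Let $\cG$ be a Galton--Watson tree with offspring distribution $\xi$, and now let $T_n$ be $\cG$ conditioned on $|\cG|=n$. We consider only those $n$ for which this event has positive probability. For a standard Brownian excursion $\ex$, put
\[
\eta=4\iint_{0\le x\le y\le1}\min_{[x,y]}\ex\;dx\,dy .
\]

\begin{theorem}\label{thm:gw}
Suppose that $\E\xi=1$ and $\operatorname{Var}\xi=\sigma^2\in(0,\infty)$, and let $\mathcal N$ be a standard normal variable independent of $\eta$. Then
\[
Y_n:=\frac{I(T_n)-\U(T_n)/2}{n^{5/4}}\dto Y:=\sqrt{\frac{\eta}{12\sigma}}\;\mathcal N,
\]
and $\E e^{tY_n}\to\E e^{tY}<\infty$ for every $t\in\R$.
\end{theorem}

In \cite{CHJJS} this is proved when $\xi$ has an exponential moment. That proof uses the convergence of discrete snakes \cite{JM}, the law of the integral of the Brownian snake \cite{CJ}, and a tail bound for the height \cite{ADJ}. Marzouk \cite{Mar} extended the snake theorem, and with it the convergence in distribution, to finite variance and to stable domains of attraction.

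We instead apply \eqref{eq:product} given the tree, which leaves only $\U_2(T_n)$ to be studied. The link between $\U_2$ and $\eta$ is known \cite{Jan} and is remarked on in \cite{CHJJS}, and the view of the limit as a conditionally Gaussian variable comes from \cite{CJ}. Apart from textbook facts, our only input is Aldous's theorem on the depth-first walk, which is how $\ex$ enters.

Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}. Sections~\ref{sec:split} and~\ref{sec:gw} prove Theorems~\ref{thm:split} and~\ref{thm:gw}, and can be read in either order. The letters $C,c$ denote positive constants that depend only on the model and may change from line to line.

\section{A fixed tree}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $Z_v$ be the number of nodes of $T_v$ whose label is smaller than $\lambda(v)$, so that $I(T)=\sum_vZ_v$. Condition on the labels of all nodes outside $T_v$. The remaining labels are arranged uniformly on $T_v$, so $Z_v$ is uniform on $\{0,\dots,z_v-1\}$. Every $Z_u$ with $u\notin T_v$ is determined, because $T_u$ contains $T_v$ or is disjoint from it. Listing the nodes with ancestors first, we conclude that the $Z_v$ are independent.

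Summing a geometric series gives
\[
\E e^{t(Z_v-(z_v-1)/2)}=\frac{\sinh(z_vt/2)}{z_v\sinh(t/2)}=e^{f(z_vt)-f(t)},
\]
and this is at most $e^{t^2(z_v-1)^2/8}$ by Hoeffding's lemma. The product over $v$ is \eqref{eq:product}, and the cumulants can be read from \eqref{eq:f}.
\end{proof}

\section{A sequence of split trees}\label{sec:split}

Fix integers $b\ge2$, $1\le s_0\le s$ and $s_1\ge0$ with $bs_1\le s+1-s_0$. Give each node $v$ of the infinite $b$-ary tree an independent copy $\cV_v=(V_{v,1},\dots,V_{v,b})$ of $\cV$, and call its children $v1,\dots,vb$. At first no node is internal. Balls enter one at a time at the root. From an internal node $v$ a ball moves to $vi$ with probability $V_{v,i}$, and it stops at the first node that is not internal. When a node $v$ reaches $s+1$ balls it becomes internal: it keeps $s_0$ balls, gives $s_1$ to each child, and sends the others to its children independently according to $\cV_v$. No child overflows at this step, since $s_0\ge1$. After $n$ insertions we have $T_n$.

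We label the $j$-th ball of node $v$ by $U_{v,j}$, where the $U_{v,j}$ are uniform on $[0,1]$ and independent of each other and of everything else. Given $T_n$, this orders the balls uniformly at random, as required.

Let $n_v$ be the number of balls in $v$ and its descendants, so that $v$ is internal if and only if $n_v>s$. At the root we write $\cV$ for $\cV_\rho$ and $n_1,\dots,n_b$ for the numbers at its children. If $n>s$, then given $\cV$,
\[
(n_1,\dots,n_b)\sim(s_1,\dots,s_1)+\operatorname{Mult}(n-s_0-bs_1;\cV).
\]
The binomial variance therefore gives, for all $n$,
\begin{equation}\label{eq:binom}
\E|n_i-nV_i|\le C\sqrt n .
\end{equation}
The construction has the \emph{branching property}: given the numbers $n_v$ at depth $k$, the subtrees rooted at that depth, with their split vectors and labels, are independent copies of the trees $T_{n_v}$.

\subsection{Outline}

Let $a_n=\E\hat\U(T_n)$, so that $a_n=0$ for $n\le s$. Let $\hat Z_v$ count the inversions whose upper ball lies in $v$. Put
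\[
G_{n,v}=\Bigl(\hat Z_v-\frac{s_0}2(n_v-s_0),\ \ n_v-s_0+\sum_{i=1}^ba_{n_{vi}}-a_{n_v}\Bigr)
\]
if $v$ is internal, and $G_{n,v}=0$ otherwise. Now $\hat\U(T_n)$ is the sum of $n_v-s_0$ over the internal nodes, and the terms containing $a$ telescope to $-a_n$. Also $\E[\hat I(T_n)\mid T_n]=s_0\hat\U(T_n)/2$. Hence
\begin{equation}\label{eq:decomp}
(\hat Y_n,\hat W_n)=\frac1n\sum_vG_{n,v},\qquad \hat X_n=\hat Y_n+\frac{s_0}2\hat W_n .
\end{equation}
Moreover $\E G_{n,\rho}=0$, because $a_n=n-s_0+\E\sum_ia_{n_i}$ for $n>s$. We shall pass to the limit in \eqref{eq:decomp} term by term. The main step is the following.

\begin{lemma}\label{lem:toll}
For $n>s$ let $D_n=\frac1n\bigl(\sum_ia_{n_i}-a_n\bigr)$. Then $|D_n|\le C$ and $\E|D_n-D(\cV)|\to0$.
\end{lemma}

\subsection{The toll function}

Let $\varphi(x)=x\ln x$ with $\varphi(0)=0$, and write $a_n=\mu^{-1}\varphi(n)+r(n)$. Since $\sum_in_i=n-s_0$,
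\begin{equation}\label{eq:DR}
D_n=\frac1\mu\sum_i\varphi\Bigl(\frac{n_i}n\Bigr)-\frac{s_0\ln n}{\mu n}+R_n,
\qquad R_n:=\frac1n\Bigl(\sum_ir(n_i)-r(n)\Bigr).
\end{equation}
The function $\varphi$ is H\"older continuous of order $1/2$ on $[0,1]$, so \eqref{eq:binom} gives
\begin{equation}\label{eq:close}
\E|D_n-D(\cV)-R_n|=O(n^{-1/4}).
\end{equation}
As $\E D_n=-1+s_0/n$ and $\E D(\cV)=-1$, it follows that
\begin{equation}\label{eq:meanR}
\E R_n=O(n^{-1/4}).
\end{equation}
Thus $R_n$ is small on average, and we must show that it is small in $L^1$. We need two crude bounds.

\begin{lemma}\label{lem:crude}
For all $n\ge0$ we have $|r(n)|\le Cn$ and $|r(n+1)-r(n)|\le C\ln(n+2)$.
\end{lemma}

\begin{proof}
Let $F(n)=K'n-Kn^{3/4}\pm r(n)$, with either sign. The number $\gamma=\E\sum_iV_i^{3/4}-1$ is positive, and by \eqref{eq:binom}, for $n>s$,
\[
\E\sum_iF(n_i)-F(n)=-K's_0-K(\gamma+o(1))n^{3/4}\pm n\,\E R_n .
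\]
By \eqref{eq:meanR} we can choose $K>0$ so that the last two terms have a negative sum for large $n$. Then choose $K'$ so that the right side is negative for all $n>s$, and $F\ge0$ on $\{0,\dots,s\}$. Since $n_i<n$, induction gives $F\ge0$ everywhere. Hence $|r(n)|\le K'n$.

Let $\delta_n$ be the expected depth at which ball $n+1$ stops on its way down. Given the split vectors, the rule that routes a ball does not depend on $n$, while the set of internal nodes only grows. So $\delta_n$ is nondecreasing. An overflow moves at most $s$ balls down one level, so $\delta_n\le a_{n+1}-a_n\le\delta_n+s$. Therefore $n\delta_n\le a_{2n}\le Cn\ln(n+2)$ by the first bound. Thus the increments of $a_n$, like those of $\varphi(n)$, are $O(\ln(n+2))$.
\end{proof}

The next lemma is an asymptotic form of the Choquet--Deny theorem \cite{CD} on bounded harmonic functions. The use of Jensen's inequality in its proof is adapted from a known proof of that theorem, which to our recollection is due to Raugi (see \cite{Rau}).

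\begin{lemma}\label{lem:CD}
Let $\Delta$ be a random variable in $(0,1]$, and let $g$ be a bounded measurable function on $(0,\infty)$. If $\E g(x\Delta)-g(x)\to0$ as $x\to\infty$, then
\[
\psi(x):=\E\bigl(g(x\Delta)-g(x)\bigr)^2\to0 .
\]
\end{lemma}

\begin{proof}
Let $Pg(x)=\E g(x\Delta)$. By dominated convergence, $P$ preserves the class of bounded functions that are $o(1)$ as $x\to\infty$. Hence $P^kg=g+o(1)$ for each fixed $k$. Let $\Pi$ be a product of $k$ independent copies of $\Delta$, independent of $\Delta$, so that $P^kg(x)=\E g(x\Pi)$. Jensen's inequality gives
\[
\psi(x)=\E\Bigl(\E\bigl[g(x\Pi\Delta)-g(x\Pi)\mid\Delta\bigr]^2\Bigr)+o(1)\le P^k\psi(x)+o(1).
\]
On the other hand, $\psi=P(g^2)-2gPg+g^2=P(g^2)-g^2+o(1)$. For each fixed $m$, therefore,
\[
m\psi\le\sum_{k=0}^{m-1}P^k\psi+o(1)=P^m(g^2)-g^2+o(1)\le\sup g^2+o(1).
\]
Since $m$ is arbitrary, $\psi(x)\to0$.
\end{proof}

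\begin{proof}[Proof of Lemma~\ref{lem:toll}]
By Lemma~\ref{lem:crude}, $|R_n|\le C$, so \eqref{eq:DR} gives $|D_n|\le C$. Extend $r$ to $[0,\infty)$ by linear interpolation. Then $g(x)=r(x)/x$ is bounded on $(0,\infty)$, and $r$ has Lipschitz constant $O(\ln n)$ on $[0,n]$. For real $x\to\infty$ and $n=\lceil x\rceil$, \eqref{eq:binom} shows that $nR_n$ differs from $\sum_ir(xV_i)-r(x)$ by $O(\sqrt x\ln x)$ in $L^1$. Dividing by $x$, we get
\begin{equation}\label{eq:Rg}
\E\Bigl|R_n-\sum_{i:V_i>0}V_i\bigl(g(xV_i)-g(x)\bigr)\Bigr|\to0 .
\end{equation}
Given $\cV$, let $\Delta=V_i$ with probability $V_i$; then $\Delta>0$ almost surely. By \eqref{eq:meanR} and \eqref{eq:Rg}, $\E g(x\Delta)-g(x)\to0$. So \eqref{eq:Rg} and Lemma~\ref{lem:CD} give
\[
\E|R_n|\le\E|g(n\Delta)-g(n)|+o(1)\to0,
\]
and \eqref{eq:close} completes the proof.
\end{proof}

\subsection{Convergence in the Mallows metric}

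We write the limit as a series over the nodes. Such series are a standard way of solving equations like \eqref{eq:fix}; compare \cite{Ros92,GM}. Let $L_\rho=1$ and $L_{vi}=L_vV_{v,i}$, and put
\[
G_v=\Bigl(\sum_{j=1}^{s_0}\bigl(U_{v,j}-\tfrac12\bigr),\ 1+D(\cV_v)\Bigr),\qquad
S_{n,k}=\frac1n\sum_{h(v)=k}G_{n,v},\qquad S_k=\sum_{h(v)=k}L_vG_v .
\]
Let $q=\sup_{n>s}\E\sum_i(n_i/n)^2$. Each term of this supremum is less than $1$, and the terms tend to $\E\sum_iV_i^2<1$. Hence $q<1$.

\begin{lemma}\label{lem:gen}
For all $p\ge2$ and $k\ge0$ we have $S_{n,k}\to S_k$ in $L^p$. Moreover $\|S_{n,k}\|_p\le Cq^{k/p}$, where $C$ does not depend on $n$, $k$ or $p$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:toll} gives $|G_{n,v}|\le Cn_v$, so $|S_{n,k}|\le C$. By the branching property, the vectors $G_{n,v}$ at depth $k$ are independent and centered given the numbers $n_v$ at that depth. Therefore
\[
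\E|S_{n,k}|^2\le C^2\,\E\sum_{h(v)=k}(n_v/n)^2\le C^2q^k,
\]
and so $\E|S_{n,k}|^p\le C^pq^k$.

Given $T_n$ and the labels in an internal root, $\hat Z_\rho$ is a sum over $j\le s_0$ of variables with laws $\operatorname{Bin}(n-s_0,U_{\rho,j})$. Together with Lemma~\ref{lem:toll}, this shows that $\varepsilon(n):=\E|G_{n,\rho}-nG_\rho|=o(n)$. For a fixed node $v$, the branching property now gives
\[
\E|G_{n,v}-n_vG_v|=\E\varepsilon(n_v)\le\max_{m\le n}\varepsilon(m)=o(n).
\]
Also $\E|n_v-nL_v|=O(\sqrt n)$, by \eqref{eq:binom} and induction on the depth. Since $G_v$ is bounded, $S_{n,k}\to S_k$ in $L^1$. The variables are uniformly bounded, so they converge in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}, first part]
The bounds in Lemma~\ref{lem:gen} are summable in $k$. By \eqref{eq:decomp} and dominated convergence for series,
\[
(\hat Y_n,\hat W_n)\to(\hat Y,\hat W):=\sum_{k\ge0}S_k,\qquad \hat X_n\to\hat X:=\hat Y+\frac{s_0}2\hat W
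\]
in every $L^p$ with $p<\infty$. In particular the limit is centered and the laws converge in $d_2$. Separating the root from the $b$ subtrees in the series gives \eqref{eq:fix}.

Let $\nu$ be any centered solution of \eqref{eq:fix} with finite second moment. Iterating \eqref{eq:fix} $k$ times shows that $\nu$ is the law of the series for $(\hat X,\hat Y,\hat W)$, restricted to depths less than $k$, plus $\sum_{h(v)=k}L_v\Xi_v$. Here the $\Xi_v$ have law $\nu$ and are independent of each other and of everything else. This last sum has second moment $(\E\sum_iV_i^2)^k\,\E|\Xi_v|^2\to0$. So $\nu$ is the law of $(\hat X,\hat Y,\hat W)$.
\end{proof}

\subsection{Convergence in moment generating function}

\begin{proof}[Proof of Theorem~\ref{thm:split}, second part]
Let $J_n=(\hat X_n,\hat Y_n,\hat W_n)$. For $p\ge2$, Lemma~\ref{lem:gen} gives
\[
\|J_n\|_p\le\frac{C}{1-q^{1/p}}\le\frac{Cp}{1-q}.
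\]
Expanding the exponential and using $p^p\le e^pp!$, we find $\theta>0$ with $\sup_n\E e^{\theta|J_n|}<\infty$. For $|t|<\theta$ the variables $e^{t\cdot J_n}$ are therefore uniformly integrable, and their means converge to $\E e^{t\cdot(\hat X,\hat Y,\hat W)}<\infty$.
\end{proof}

\section{A sequence of conditional Galton--Watson trees}\label{sec:gw}

Let $w_n$ be the depth-first walk of $T_n$. This is the function on $[0,2n-2]$ that records the depth of a particle going around the tree at unit speed. Aldous's theorem \cite[Theorem~23]{Ald} states that, if $\E\xi=1$ and $0<\sigma^2<\infty$, then
\begin{equation}\label{eq:aldous}
\bigl(n^{-1/2}w_n((2n-2)x)\bigr)_{0\le x\le1}\dto\frac2\sigma\,\ex\qquad\text{in }C[0,1].
\end{equation}
It is often stated for aperiodic $\xi$, but it holds in general along the admissible $n$; see also \cite{BM}. We need two facts about
\[
Q_n=n^{-5/2}\,\U_2(T_n).
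\]
The first is known \cite{Jan}, and we give its short derivation from \eqref{eq:aldous}.

\begin{lemma}\label{lem:Q}
We have $Q_n\dto\eta/\sigma$.
\end{lemma}

\begin{proof}
Two times $x\le y$ satisfy $\min_{[x,y]}w_n>\ell$ exactly when they lie in the same component of $\{w_n>\ell\}$. For an integer $k\ge1$ and $0<u<1$, the components at level $\ell=k-1+u$ correspond to the nodes $v$ of depth $k$, and have lengths $2(z_v-u)$. Integrating over $\ell$ gives
\[
2\iint_{0\le x\le y\le 2n-2}\min_{[x,y]}w_n\,dx\,dy=\sum_{v\ne\rho}\int_0^14(z_v-u)^2\,du=4\U_2(T_n)+O(n^2).
\]
Divide by $(2n-2)^2\sqrt n$. By \eqref{eq:aldous} and the continuous mapping theorem, the left side then converges in distribution to $\eta/\sigma$.
\end{proof}

\begin{lemma}\label{lem:exp}
For every $\theta>0$ we have $\sup_n\E e^{\theta Q_n}<\infty$.
\end{lemma}

We prove this in Section~\ref{sec:exp}, after deducing the theorem.

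\begin{proof}[Proof of Theorem~\ref{thm:gw}]
Fix $t$, and apply \eqref{eq:product} at the point $tn^{-5/4}$, given $T_n$. Every argument of $f$ is at most $|t|n^{-1/4}$ in absolute value, and $\U_2(T_n)\ge n^2$. So \eqref{eq:f} gives
\[
\E\bigl[e^{tY_n}\mid T_n\bigr]=\exp\Bigl(\bigl(1+O(n^{-1/2})\bigr)\frac{t^2}{24}\,Q_n\Bigr),
\]
where the error is bounded uniformly over all trees. By Lemma~\ref{lem:Q} the right side converges in distribution to $e^{t^2\eta/(24\sigma)}$, and by Lemma~\ref{lem:exp} it is bounded in $L^2$. Hence
\[
\E e^{tY_n}\to\E e^{t^2\eta/(24\sigma)}=\E e^{tY}<\infty .
\]
This holds for all $t$, so $Y_n\dto Y$ by the continuity theorem for moment generating functions.
\end{proof}

\subsection{Exponential moments}\label{sec:exp}

Lemma~\ref{lem:exp} follows at once from the tail bound for the height in \cite{ADJ}. However, only the depth of one random node is needed, and this has an elementary bound. The generating function below goes back to Meir and Moon \cite{MM}. Bounding the depth of a random node given the degrees is also the approach of \cite{ABHK}.

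\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $h_n$ be the depth of a uniformly chosen node of $T_n$. Since $z_v\le n$, we have $Q_n\le n^{-1/2}\,\E[h_n+1\mid T_n]$. By Jensen's inequality it suffices to prove that
\begin{equation}\label{eq:tail}
\PP\{h_n\ge k\}\le Ce^{-ck^2/n},\qquad 1\le k\le n .
\end{equation}

Let $\Phi(w)=\E w^\xi$ and $y(x)=\E x^{|\cG|}$, so that $y=x\Phi(y)$. Consider trees with a marked node of depth at least $k$. Each of the first $k$ nodes on the path to the mark, with its subtrees off the path, contributes a factor $x\Phi'(y)=y\Phi'(y)/\Phi(y)$ to the generating function. What remains is a tree with an arbitrary marked node, which contributes $xy'(x)$. Lagrange inversion, in the form $[x^n]\,F(y)\,xy'=[w^{n-1}]\,F(w)\Phi(w)^n$, now gives
\[
n\,\PP\{|\cG|=n\}\,\PP\{h_n\ge k\}=[w^{n-1}]\,(w\Phi'(w))^k\,\Phi(w)^{n-k}=\E[\xi_1\cdots\xi_k\mathbf 1_A].
\]
Here $\xi_1,\dots,\xi_n$ are independent copies of $\xi$, and $A=\{\xi_1+\dots+\xi_n=n-1\}$. Dividing by the same identity for $k=0$, we obtain
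\[
\PP\{h_n\ge k\}=\E[\xi_1\cdots\xi_k\mid A].
\]

On $A$, condition further on the multiset of values, and suppose that $m$ of them are nonzero. The mean of $\xi_1\cdots\xi_k$ is then their $k$-th elementary symmetric polynomial divided by $\binom nk$. It vanishes if $k>m$. Otherwise, as the nonzero values have average less than $n/m$, Maclaurin's inequality bounds it by
\[
\frac{\binom mk(n/m)^k}{\binom nk}=\prod_{j=0}^{k-1}\frac{1-j/m}{1-j/n}\le\exp\Bigl(-\binom k2\frac{n-m}{n^2}\Bigr).
\]
Without conditioning, $n-m\sim\operatorname{Bin}(n,p_0)$ with $p_0=\PP\{\xi=0\}>0$. Hoeffding's inequality gives $\PP\{n-m<p_0n/2\}\le e^{-p_0^2n/2}$, and the local limit theorem gives $\PP(A)\ge c/\sqrt n$. Therefore
\[
\PP\{h_n\ge k\}\le e^{-p_0k(k-1)/(4n)}+C\sqrt n\,e^{-p_0^2n/2},
\]
which implies \eqref{eq:tail} because $k\le n$.
\end{proof}

\end{document}
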